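\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fM}{\mathfrak M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}

\title[Fixed forms, generic shifts and all targets]{Effective density for inhomogeneous quadratic forms: fixed forms, generic shifts and all targets}
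\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Q$ be a rational indefinite quadratic form in $n\geq 9$ variables. We show that for almost every shift, the values of the shifted form at integer vectors of norm at most $t$ approximate all targets simultaneously to within $t^{-\kappa}$, with $\kappa=n-2-O(\frac{\log n}{n})$. No exponent above $n-2$ is possible. For $n\geq 36$ and $0<\kappa\leq n-2-14/\sqrt n$ we also show that the exceptional shifts form a set of Hausdorff dimension exactly $(n+1)\kappa/(\kappa+1)$. The proofs combine the geometry of numbers, the circle method and a doubling argument.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For a non-degenerate quadratic form $Q$ in $n\geq3$ variables and a shift $\alpha\in\R^n$, write $Q_\alpha(v)=Q(v+\alpha)$. We call $Q$ \emph{rational} if it is a multiple of a form with integer coefficients. When $Q$ is indefinite and $\alpha\notin\Q^n$, the set $Q_\alpha(\Z^n)$ is dense in $\R$ by a theorem of Margulis and Mohammadi \cite{MM}. To make this effective, one looks for exponents $\kappa$ such that the system
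\begin{equation}\label{e:main}
|Q_\alpha(v)-\xi|<t^{-\kappa},\qquad \|v\|\leq t
\end{equation}
has a solution $v\in\Z^n$ for all large $t$. There are about $t^n$ vectors available and their values spread over an interval of length about $t^2$, so the natural limit is $\kappa=n-2$. For individual Diophantine shifts, effective results for certain rational forms are due to Str\"ombergsson and Vishe \cite{SV} and to Kelmer \cite{Ke}. Generic forms with a fixed shift are treated in \cite{GKY1}, and \cite{DG} is a recent survey.

The case of a fixed form and a generic shift was studied by Ghosh, Kelmer and Yu \cite{GKY2}. They proved that for a rational indefinite $Q$ and a given target $\xi$, almost every $\alpha$ admits every exponent $\kappa<\kappa_0$, where $\kappa_0$ depends on the signature. Their exponent is $n-2$ for $n=3,4$. For $n\geq 9$ it is at most $n/2$, and in signature $(n-1,1)$ it is $2$.

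The null set in their theorem depends on $\xi$. It is harder to approximate all targets with one shift, since at least $t^\kappa$ intervals must then be hit at once. For generic homogeneous forms this uniform problem was considered by Bourgain \cite{Bo16}, Ghosh and Kelmer \cite{GK}, and Kelmer and Yu \cite{KY}. The second moment method of \cite{KY} gives $\kappa<(n-2)/2$ for bounded targets, which is half of the natural exponent. Our first result shows that for a fixed rational form and a generic shift, uniformity in the target costs only $o(1)$ in the exponent as $n\to\infty$. For $n\geq9$ put
\begin{equation}\label{e:kappa}
\kappa_*=\kappa_*(n)=n-2-\min_{1\leq j\leq n-6}\frac{2j+2+2^{-j}n(n+1)}{n-j+2^{-j}(n+1)},
\end{equation}
where the minimum is over integers $j$.

\begin{Thm}\label{t:uniform}
Let $Q$ be a rational indefinite form in $n\geq 9$ variables. There is $c_Q>0$ such that the following holds for almost every $\alpha\in\R^n$ and every $0<\kappa<\kappa_*$. For all $t\geq t_0(Q,\alpha,\kappa)$ and all real $\xi$ with $|\xi|\leq c_Qt^2$, the system \eqref{e:main} has $\gg_{Q,\kappa} t^{n-2-\kappa}$ integer solutions.
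\end{Thm}

Taking $j=\lceil 2\log_2n\rceil$ in \eqref{e:kappa} gives
$$\kappa_*\geq n-2-\frac{4\log_2 n+O(1)}{n}.$$
Taking $j=3$ gives $\kappa_*\geq n-2-\frac{n^2+n+64}{9n-23}$, so that
\begin{equation}\label{e:half}
\kappa_*>\frac{n-1}2\quad (n\geq9),\qquad \kappa_*>\frac n2\quad(n\geq10).
\end{equation}
Since $\kappa_0\leq4$ for $n=9$, we have $\kappa_*>\kappa_0$ in every signature with $n\geq9$. Here are some values, with $\kappa_*$ rounded down.
$$\begin{array}{l|ccccc}
n&9&10&20&50&100\\ \hline
\text{largest $\kappa_0$ in \cite{GKY2} (one target)}&4&5&9&25&49\\
\text{$\kappa_*$ (all targets)}&4.34&5.47&16.56&47.39&97.67
\end{array}$$

\begin{rem}
By counting values, the conclusion of Theorem \ref{t:uniform} fails for every $\alpha$ when $\kappa>n-2$. We expect it to hold for all $\kappa<n-2$ and all $n\geq3$, but we have not been able to prove this.
\end{rem}

Our second result determines the size of the exceptional set. Let $\cE_\xi(\kappa)$ be the set of $\alpha\in\R^n$ for which \eqref{e:main} has no integer solution for an unbounded set of $t$. This is the set shown in \cite{GKY2} to be null for $\kappa<\kappa_0$. Let $\cE(\kappa)$ be the set of $\alpha$ such that, for an unbounded set of $t$, there is some $|\xi|\leq c_Qt^2$ for which \eqref{e:main} has no integer solution. It contains every $\cE_\xi(\kappa)$.

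\begin{Thm}\label{t:dim}
Let $Q$ be a rational indefinite form in $n\geq36$ variables and let $0<\kappa\leq n-2-14/\sqrt n$. Then for every $\xi\in\R$,
$$\dim_H\cE_\xi(\kappa)=\dim_H\cE(\kappa)=\frac{(n+1)\kappa}{\kappa+1}.$$
\end{Thm}

This number is the Jarn\'ik--Besicovitch dimension of the set of $\alpha$ with $\|q\alpha-p\|<q^{-1/\kappa}$ infinitely often. So in this range, and as far as dimension can detect, closeness to rational shifts accounts for all failures.

Theorem \ref{t:uniform} and the upper bound in Theorem \ref{t:dim} come from an estimate at a single scale. Given constants $\e_0,c_0>0$, put $\e=\e_0t^{-\kappa}$. We call $\alpha$ \emph{deficient at scale $t$} if there is $x_0\in\R^n$ with $t/4\leq\|x_0\|\leq t/2$ and
\begin{equation}\label{e:deficient}
\#\{x\in\Z^n+\alpha\ :\ \|x\|\leq t,\ |Q(x)-Q(x_0)|\leq\e\}<c_0\e t^{n-2}.
\end{equation}
These shifts form an open $\Z^n$-periodic set $\cD_t$. We write $\mu(\cD_t)$ for its measure in $\R^n/\Z^n$.

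\begin{Thm}\label{t:measure}
Let $Q$ be a rational form of any signature, and let $\e_0>0$. In each of the following cases there is $c_0>0$ such that the stated bound holds for all large $t$.
\begin{enumerate}
\item If $n\geq9$ and $\frac{n-1}{2}\leq\kappa<\kappa_*$, then $\mu(\cD_t)\ll t^{-\delta}$ for some $\delta>0$.
\item If $n\geq36$ and $0<\kappa\leq n-2-14/\sqrt n$, then $\mu(\cD_t)\ll t^{\kappa-n}$.
\end{enumerate}
\end{Thm}

\begin{rem}
For positive definite $Q$ the numbers $Q_\alpha(v)$ are, up to scaling, the eigenvalues of a flat torus with magnetic flux; see Marklof \cite{Ma}. Part (1) and the Borel--Cantelli lemma along $t=2^k$ show that for rational $Q$, almost every $\alpha$ and every $\kappa<\kappa_*$, the gap following an eigenvalue $E$ is $O(E^{-\kappa/2})$. The mean gap is of order $E^{-(n-2)/2}$.
\end{rem}

We now outline the proof, which does not use homogeneous dynamics. For integral $Q$, a solution of \eqref{e:main} is an integer point $(v,m)$ on the paraboloid $m=Q(v)$ that lies in a thin ellipsoid. The shape of the ellipsoid is determined by $\alpha$ and its position by $\xi$. We must therefore show that every relevant translate of the ellipsoid contains such a point. We take a basis of $\Z^{n+1}$ adapted to the ellipsoid and apply the circle method to the progression generated by only $r=n-j$ of the basis vectors. The translates of this progression for which the minor arcs are large form a sparse set $U$, and a missed target forces $U$ to fill a positive proportion of one translate of the ellipsoid.

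The key point is that $U$ depends on $\alpha$ only through this progression. As $\alpha$ varies with the progression held fixed, $j$ further vectors $y_1,\ldots,y_j$ in the ellipsoid behave like independent random vectors in a large box. Replacing $U$ by $U\cap(U-y_i)$ then roughly squares its density in the box, while its density in the offending ellipsoid stays bounded below. After about $2\log_2n$ steps this gives a contradiction.

Squaring a density by a random translation is a classical device, going back to work of Erd\H os and R\'enyi \cite{ER} on random subset sums. Alon, Dietzfelbinger, Miltersen, Petrank and Tardos \cite{ADMPT} used it to prove covering properties of random linear maps, and a similar logarithm occurs in Bourgain's theorem on Besicovitch sets of $k$-planes \cite{Bo91}. Keeping the local density bounded below is the argument of Szemer\'edi's cube lemma.

\section{Preliminaries and notation}\label{s:prelim}
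\subsection{Notation}
Scaling $Q$ only changes $\e_0$ and $c_0$. So in proving Theorem \ref{t:measure} we assume that $Q(v)=\frac12\langle Av,v\rangle$ has integer coefficients, with $A$ a nonsingular symmetric integer matrix. We fix $0<\kappa<n-2$ and put $\nu=n-\kappa$. We also fix integers $j,r,s$ with
\begin{equation}\label{e:rs}
j\geq1,\qquad r=n-j,\qquad r\leq s\leq n+1,\qquad r+s\geq n+7,
\end{equation}
and real numbers $0<\eta<\frac{\nu}{n+1}$ and $b>0$ with
\begin{equation}\label{e:condition}
\min\Big\{\frac{r\nu}{n+1}-2,\ (r-2)\eta-1\Big\}>\frac{\kappa+2}{2^j}+\frac{2b}{j+1}.
\end{equation}
These parameters are chosen in \S\ref{s:proofs}. Set
$$V=\e t^n\asymp t^\nu,\qquad H=t^\eta .$$

We use $\ll$, $\asymp$ and $O(\cdot)$ in the usual way, and write $e(x)=e^{2\pi ix}$. Constants may depend on $Q$, $\e_0$ and the parameters above, but never on $t$, $\alpha$ or $x_0$. Throughout, $\gamma>0$ is a sufficiently small constant, and $t$ is sufficiently large in terms of all fixed data including $\gamma$. Constants do not depend on $\gamma$ unless this is shown by a subscript.

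\subsection{Coordinates}
Although $\cD_t$ is periodic, it is important to let $\alpha$ range over the large cube $\Omega=[0,\lceil t\rceil]^n$. From now on $\mu$ is the uniform probability measure on $\Omega$. This does not change $\mu(\cD_t)$.

For $z=(v,m)\in\R^n\times\R$ define
$$z^\flat=v,\qquad P(z)=Q(v)-m,\qquad \ell_\alpha(z)=m+\langle A\alpha,v\rangle,$$
so that $Q_\alpha(v)=P(z)+\ell_\alpha(z)+Q(\alpha)$. We use the Euclidean norm
$$\|z\|_\alpha=\|Mz\|,\qquad Mz=\big(v/t,\ \ell_\alpha(z)/\e\big).$$
In this norm $\Z^{n+1}$ has covolume $1/V$, and its nonzero vectors have length at least $1/t$.

Given $x_0$ with $t/4\leq\|x_0\|\leq t/2$, let $z_0=(x_0-\alpha,Q(x_0-\alpha))$. Since $P(z_0)=0$, we have
\begin{equation}\label{e:identity}
Q_\alpha(z^\flat)-Q(x_0)=P(z)+\ell_\alpha(z-z_0).
\end{equation}
Hence \eqref{e:deficient} implies
\begin{equation}\label{e:fewzeros}
\#\{z\in\Z^{n+1}\ :\ P(z)=0,\ \|z-z_0\|_\alpha\leq\tfrac12\}<c_0Vt^{-2}.
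\end{equation}
Let
$$\cB=\{(v,m)\in\Z^{n+1}\ :\ \|v\|\leq Ct,\ |m|\leq Ct^2\},\qquad N=\#\cB\asymp t^{n+2}.$$
Here the constant $C$ is so large that, for all $\alpha\in\Omega$ and all $x_0$ as above, $\cB$ contains every integer $z$ with $\|z\|_\alpha\leq1$ or $\|z-z_0\|_\alpha\leq1$.

\subsection{Reduced bases}
We use the following standard facts about a lattice of rank $k$ in a Euclidean space, with successive minima $\lambda_1\leq\cdots\leq\lambda_k$; see \cite[Chapters V and VIII]{Ca}. The constants depend only on $k$.
\begin{enumerate}
\item[(G1)] The covolume is $\asymp\lambda_1\cdots\lambda_k$. A sublattice of rank $l$ has covolume $\gg\lambda_1\cdots\lambda_l$.
\item[(G2)] There is a basis $e_1,\ldots,e_k$ such that $\sum x_ie_i$ has length $\asymp\max_i|x_i|\lambda_i$ for all real $x_i$. In particular, any ball of radius $R$ contains $\ll\prod_i(1+R/\lambda_i)$ lattice points.
\item[(G3)] The shortest nonzero vector of the dual lattice has length $\asymp1/\lambda_k$.
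\end{enumerate}

From now on $\lambda_1,\ldots,\lambda_{n+1}$ are the minima of $\Z^{n+1}$ for $\|\cdot\|_\alpha$, and $e_1,\ldots,e_{n+1}$ is a basis as in (G2). Define $L_i\in2^{\Z}$ by
$$\frac1{16n}<L_i\|e_i\|_\alpha\leq\frac1{8n}.$$
Then $L_i\asymp1/\lambda_i$, so
\begin{equation}\label{e:L}
L_1\cdots L_{n+1}\asymp V,\qquad L_1\cdots L_k\gg V^{k/(n+1)}\quad(1\leq k\leq n).
\end{equation}
If $\lambda_{n+1}\leq\gamma$ then $1\leq L_i\leq t$, so each $L_i$ takes one of $O(\log t)$ values. We call $\alpha$ \emph{regular} if
$$\lambda_{n+1}\leq\gamma\qquad\text{and}\qquad\lambda_s\leq\gamma/H.$$
In that case $L_i\geq H$ for all $i\leq s$.

\begin{Lem}\label{l:indep}
For every $\alpha$, the vectors $e_1^\flat,\ldots,e_n^\flat$ are linearly independent.
\end{Lem}
\begin{proof}
Otherwise the primitive sublattice spanned by $e_1,\ldots,e_n$ contains $(0,1)$. It then equals $\Delta\times\Z$ for a lattice $\Delta\subset\Z^n$ of rank $n-1$, and so its covolume is at least $\e^{-1}t^{1-n}=t/V$. By \eqref{e:L} the same covolume is $\ll V^{-n/(n+1)}$. Thus $t^{n+1}\ll V$, which is false for large $t$.
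\end{proof}

\subsection{A mean value estimate}
Let $\mathcal G_k$ be the set of tuples $\mathbf g=(g_1,\ldots,g_k)$ of vectors in $\Z^{n+1}$ such that $g_1^\flat,\ldots,g_k^\flat$ are linearly independent. A sequence $\mathbf y=(y_1,\ldots,y_l)$ in $\Z^{n+1}$ is \emph{transversal} to $\mathbf g$ if each $y_i^\flat$ has distance at least $\gamma t$ from the span of $g_1^\flat,\ldots,g_k^\flat,y_1^\flat,\ldots,y_{i-1}^\flat$.

\begin{Lem}\label{l:mean}
Let $k\geq1$, $l\geq0$, $k+l\leq n$, and let $L_1,\ldots,L_k\geq1$ and $\vartheta>0$ be arbitrary numbers. For each $\mathbf g\in\mathcal G_k$ let $\cY(\mathbf g)$ be a set, independent of $\alpha$, of at most $\vartheta N^l$ sequences of length $l$ transversal to $\mathbf g$. Let $Z(\alpha)$ count the pairs $\mathbf g\in\mathcal G_k$, $\mathbf y\in\cY(\mathbf g)$ with $\|g_i\|_\alpha\leq1/L_i$ and $\|y_i\|_\alpha\leq1$ for all $i$. Then
$$\int_\Omega Z\,d\mu\ll_\gamma\frac{\vartheta V^{k+l}}{(L_1\cdots L_k)^{n+1}}.$$
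\end{Lem}
\begin{proof}
The vector $\beta=A\alpha$ has density $O(t^{-n})$, supported in a ball $\|\beta\|\leq C_1t$. Fix $\mathbf g$ and $\mathbf y$, and write $g_i=(h_i,m_i)$. Decompose $\beta=\beta_1+\beta_2$, with $\beta_1$ in the span of the $h_i$ and $\beta_2$ orthogonal to it, and enlarge the ball to the region $\|\beta_1\|,\|\beta_2\|\leq C_1t$.

The conditions $|\ell_\alpha(g_i)|\leq\e/L_i$ involve only $\beta_1$. Fix $\beta_1$ and apply the Gram--Schmidt process to the $y_i^\flat$. The conditions $|\ell_\alpha(y_i)|\leq\e$ then successively confine $l$ orthonormal coordinates of $\beta_2$ to intervals of length at most $2\e/(\gamma t)$. So the pair $(\mathbf g,\mathbf y)$ is counted with probability
$$\ll_\gamma(\e t^{-2})^l\,t^{-n}\vol\{\beta\ :\ \|\beta\|\leq2C_1t,\ |m_i+\langle\beta,h_i\rangle|\leq\e/L_i\text{ for all }i\}.$$
Summing over $\mathbf y$ replaces $(\e t^{-2})^l$ by at most $\vartheta(N\e t^{-2})^l\ll\vartheta V^l$. The map $\beta\mapsto(\langle\beta,h_i\rangle)_i$ is a surjective homomorphism $\R^n/\Z^n\to\R^k/\Z^k$, so the sum of the volumes over all $m_1,\ldots,m_k\in\Z$ is $\ll t^n\prod_i(\e/L_i)$. Finally, only $0<\|h_i\|\leq t/L_i$ can contribute, and there are $\ll(t/L_i)^n$ such $h_i$.
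\end{proof}

\begin{Lem}\label{l:regular}
The set of $\alpha\in\Omega$ that are not regular has measure
$$\ll_\gamma V^{-1}+(\log t)^n(H^{n+1}/V)^{n+2-s}.$$
\end{Lem}
\begin{proof}
If $\lambda_{n+1}>\gamma$, then by (G3) some nonzero integral linear form $qm+\langle p,v\rangle$ has dual norm
$$\big(\e^2q^2+t^2\|p-qA\alpha\|^2\big)^{1/2}\ll\gamma^{-1}.$$
As $t$ is large, $q\neq0$. Thus $\dist(qA\alpha,\Z^n)\ll_\gamma1/t$ for some $0<|q|\ll_\gamma1/\e$. This has probability $\ll_\gamma\e^{-1}t^{-n}=V^{-1}$.

If $\lambda_{n+1}\leq\gamma$ and $\lambda_s>\gamma/H$, then $L_1\cdots L_{s-1}\gg_\gamma VH^{-(n+2-s)}$ by \eqref{e:L}. Also $(e_1,\ldots,e_{s-1})\in\mathcal G_{s-1}$ by Lemma \ref{l:indep}. By Lemma \ref{l:mean} with $k=s-1$, $l=0$ and $\vartheta=1$, each of the $O((\log t)^n)$ possible values of $(L_1,\ldots,L_{s-1})$ occurs only within a set of measure
$$\ll_\gamma V^{s-1}(H^{n+2-s}/V)^{n+1}=(H^{n+1}/V)^{n+2-s}.$$
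Summing over these values completes the proof.
\end{proof}

\section{Reduction to a sparse set}\label{s:circle}
For $\mathbf g\in\mathcal G_r$ and a tuple $\mathbf L=(L_1,\ldots,L_r)$ of positive integers, consider the progression and the exponential sums
$$\cP=\Big\{\sum_{i=1}^rx_ig_i\ :\ x_i\in\Z,\ 0\leq x_i<L_i\Big\},\qquad S_z(\theta)=\frac1{\#\cP}\sum_{w\in\cP}e\big(\theta P(z+w)\big),$$
where $z\in\Z^{n+1}$ and $\theta\in\R/\Z$. For $1\leq R\leq H$ let $\fM(R)$ be the set of
\begin{equation}\label{e:arc}
\theta=\frac aq+\frac\tau{t^2}\qquad\text{with } q\geq1,\quad \gcd(a,q)=1,\quad q\max\{1,|\tau|\}\leq R.
\end{equation}
It has measure at most $2R^2t^{-2}$. Since $H<t/2$, the arcs around different fractions are disjoint. We call $q\max\{1,|\tau|\}$ the \emph{height} of $\theta$. Let $\mathfrak m$ be the complement of $\fM(H)$ and put
$$F(z)=t^2\int_{\mathfrak m}S_z(\theta)\,d\theta,\qquad G(z)=t^2\int_{\fM(H)}S_z(\theta)\,d\theta.$$
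Both functions are real, and
\begin{equation}\label{e:FG}
F(z)+G(z)=\frac{t^2}{\#\cP}\,\#\{w\in\cP\ :\ P(z+w)=0\}.
\end{equation}
For a constant $c_1>0$ to be chosen, let
$$U(\mathbf g,\mathbf L)=\{z\in\cB\ :\ |F(z)|\geq c_1\}.$$
This definition does not involve $\alpha$.

In the rest of this section $\alpha\in\Omega$ is regular, $\mathbf g=(e_1,\ldots,e_r)$, and the $L_i$ are the lengths attached to $\alpha$ in \S\ref{s:prelim}. Every $w$ in $\cP$ or in $\cP-\cP$ then satisfies $\|w\|_\alpha\leq1/8$.

\begin{Prop}\label{p:sparse}
There are constants $c_0,c_1,\sigma_0>0$, independent of $\gamma$, such that for every regular $\alpha\in\Omega$ the set $U=U(\mathbf g,\mathbf L)$ has the following properties.
\begin{enumerate}
\item We have $\#U\ll\rho N$, where $\rho=t^2V^{-r/(n+1)}+tH^{2-r}$.
\item If $\alpha\in\cD_t$, then some $\|\cdot\|_\alpha$-ball of radius $1/2$ contains at least $\sigma_0V$ points of $U$.
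\end{enumerate}
\end{Prop}

For the proof, write $[u,z]=\langle Au^\flat,z^\flat\rangle$, and note that
\begin{equation}\label{e:difference}
P(z+w)-P(z+w')=[w-w',z]+P(w)-P(w').
\end{equation}
We also recall that the indicator function of a ball is majorized by a nonnegative Schwartz function whose Fourier transform is supported in any prescribed neighborhood of $0$.

\subsection{The minor arcs}
Part (1) of the proposition follows, for any fixed $c_1$, from the next lemma.

\begin{Lem}\label{l:minor}
We have $\sum_{z\in\cB}|F(z)|^2\ll\rho N$.
\end{Lem}
\begin{proof}
Since $S_{(v,m)}(\theta)=e(-m\theta)S_{(v,0)}(\theta)$, Parseval's identity gives
$$\sum_{m\in\Z}|F(v,m)|^2=t^4\int_{\mathfrak m}|S_{(v,0)}(\theta)|^2\,d\theta.$$
Sum this over $v$ with a weight $\Phi(v/t)$, where $\Phi$ majorizes the ball of radius $C$ and $\widehat\Phi$ is supported in the ball of radius $1/\|A\|$. Here $\|A\|\geq1$ is the operator norm. Expanding the square and using \eqref{e:difference} and Poisson summation, we get
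\begin{equation}\label{e:parseval}
\sum_{z\in\cB}|F(z)|^2\ll\frac{t^{n+4}}{\#\cP}\sum_{u\in\cP-\cP}\vol(\Theta_u\cap\mathfrak m),
\end{equation}
where $\Theta_u$ is the set of $\theta\in\R/\Z$ with $\dist(\theta Au^\flat,\Z^n)\leq(t\|A\|)^{-1}$.

Let $u\neq0$ be in $\cP-\cP$. Then $0<\|u^\flat\|\leq t/8$, and we set
$$R(u)=\frac{t\gcd(u^\flat)}{\|u^\flat\|}.$$
Put $h=Au^\flat$ and $d=\gcd(h)$, so that $\|h\|\asymp\|u^\flat\|$ and $d\asymp\gcd(u^\flat)$. Suppose that $p\in\Z^n$ and $\|\theta h-p\|\leq(t\|A\|)^{-1}$. Then $h\wedge p$ is integral and has norm at most $1/8$, so it vanishes. Hence $p=ah/d$ for an integer $a$, and
$$|d\theta-a|\leq\frac{d}{t\|h\|}\ll\frac{R(u)}{t^2},\qquad d\ll R(u).$$
It follows that $\vol(\Theta_u)\ll R(u)t^{-2}$, and that $\Theta_u$ meets $\mathfrak m$ only if $R(u)\gg H$. So \eqref{e:parseval} gives
\begin{equation}\label{e:Rsum}
\sum_{z\in\cB}|F(z)|^2\ll\frac N{\#\cP}\Big(t^2+\sum_{u\neq0,\ R(u)\gg H}R(u)\Big).
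\end{equation}

Split the nonzero $u\in\cP-\cP$ into the classes
$$\cW(q,X)=\{u\ :\ \gcd(u^\flat)=q,\ t/(2X)<\|u^\flat\|\leq t/X\},$$
where $q\geq1$ is an integer and $X\geq1$ is a power of $2$. On such a class $R(u)\asymp qX$. A nonempty class has $qX\leq t$, so there are at most $2t$ of them. Let $\Gamma$ be the group generated by a nonempty class $\cW(q,X)$, and let $k\leq r$ be its rank.

If $k=1$, the class has at most two elements, because $\gcd(u^\flat)$ is prescribed. Such classes contribute $O(t^2)$ in total to the last sum in \eqref{e:Rsum}.

Suppose that $k\geq2$. The first $n$ coordinates of every vector of $\Gamma$ are divisible by $q$, so the $k\times k$ minors of a basis are divisible by $q^{k-1}$. Thus $\Gamma$ has index at least $q^{k-1}$ in $\R\Gamma\cap\Z^{n+1}$. By (G1) its covolume is $\gg q^{k-1}/(L_1\cdots L_k)$. Now pass to the norm
$$\big(X^2\|z^\flat\|^2/t^2+\ell_\alpha(z)^2/\e^2\big)^{1/2}.$$
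This stretches all but one of the orthogonal directions by $X$, so it multiplies $k$-dimensional volumes by at least $X^{k-1}$. In the new norm $\cW(q,X)$ lies in the ball of radius $2$, and so all successive minima of $\Gamma$ are at most $2$. By (G1) and (G2),
$$\#\cW(q,X)\ll L_1\cdots L_k(qX)^{1-k}.$$
We have $L_i\geq H$ for $i\leq r$. So if $qX\gg H$, this class contributes
$$\ll L_1\cdots L_kH^{2-k}\leq\#\cP\cdot H^{2-r}.$$
The right side of \eqref{e:Rsum} is therefore $\ll N(t^2/\#\cP+tH^{2-r})$. Finally, $\#\cP\gg V^{r/(n+1)}$ by \eqref{e:L}.
\end{proof}

\subsection{The major arcs}
We estimate $G$ only on average over a ball. This avoids any question of local solubility on individual translates of $\cP$.

Let $x_0$ and $z_0$ be as in \S\ref{s:prelim}. Fix a smooth $\phi:\R^{n+1}\to[0,1]$ that equals $1$ on the ball of radius $1/4$ and is supported in the ball of radius $3/8$. For a function $f$ on $\Z^{n+1}$ write
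$$\Av f=\frac1V\sum_{z\in\Z^{n+1}}\phi(M(z-z_0))f(z).$$
By (G2), $\Av1\ll1$.

\begin{Lem}\label{l:weyl}
If $\theta\in\fM(H)$ has height $R$, then $\Av|S_z(\theta)|^2\ll R^{-5}$.
\end{Lem}
\begin{proof}
Majorize $\phi$ by a Schwartz function whose Fourier transform is supported in the unit ball. Expand the square using \eqref{e:difference} and apply Poisson summation in $z$. The dual lattice is $\gg\gamma^{-1}$-separated by (G3), so for each $u=w-w'$ at most one term survives. If one does, the linear form $\theta[u,\cdot]$ is within dual distance $1$ of an integral form. Hence $\Av|S_z(\theta)|^2\ll\mathcal N/\#\cP$, where $\mathcal N$ counts the $u\in\cP-\cP$ with
\begin{equation}\label{e:resonance}
\dist(\theta[u,e_i],\Z)\leq\|e_i\|_\alpha\qquad(1\leq i\leq s).
\end{equation}

Write $\theta$ as in \eqref{e:arc} and put $X=\max\{1,|\tau|\}$, so that $R=qX\leq H$. The integers $[u,e_i]$ are $O(t^2\|e_i\|_\alpha)$. So for $i\leq s$ we have
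$$\|e_i\|_\alpha+\frac{|\tau[u,e_i]|}{t^2}\ll\frac{\gamma X}H\leq\frac\gamma q.$$
As $\gamma$ is small, \eqref{e:resonance} forces $a[u,e_i]/q\in\Z$, and then $|\tau[u,e_i]|\leq t^2\|e_i\|_\alpha$. Therefore
\begin{equation}\label{e:two}
q\mid[u,e_i]\qquad\text{and}\qquad t^{-2}|[u,e_i]|\ll\|e_i\|_\alpha/X\qquad(1\leq i\leq s).
\end{equation}

Let $\Lambda_k=\Z e_1+\cdots+\Z e_k$ and $E_k=\R\Lambda_k$. The $(n+1)\times(n+1)$ matrix $([e_i,e_k])$ is equivalent over $\Z$ to $A\oplus0$. So its image modulo $q$ has at least $q^n/|\det A|$ elements. Deleting a row or a column divides the size of the image by at most $q$, and
$$n-(n+1-r)-(n+1-s)=r+s-n-2\geq5$$
by \eqref{e:rs}. Thus the congruences in \eqref{e:two} confine $u$ to $O(q^{r-5})$ cosets of $q\Lambda_r$ in $\Lambda_r$.

Similarly, the form $t^{-2}[\cdot,\cdot]$ has matrix $A\oplus0$ in the orthonormal coordinates given by $M$, so it has $n$ singular values that are $\gg1$. By interlacing, its restriction to $E_r\times E_s$ has at least five such singular values. By (G2), the inequalities in \eqref{e:two} give $t^{-2}|[u,z]|\ll\|z\|_\alpha/X$ for all $z\in E_s$. So five orthonormal coordinates of $u\in E_r$ are $O(1/X)$, while the others are $O(1)$. This region is covered by $O(X^{r-5})$ balls of radius $1/X$.

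By (G2), each coset meets each ball in $\ll\prod_{i\leq r}(1+L_i/R)\ll\#\cP\cdot R^{-r}$ points, since $L_i\geq H\geq R$. Hence $\mathcal N\ll\#\cP\cdot R^{-5}$.
\end{proof}

\begin{Lem}\label{l:major}
We have $\Av G^2\ll1$ and $\Av G\gg1$.
\end{Lem}
\begin{proof}
By Minkowski's inequality and Lemma \ref{l:weyl}, the part of $G$ coming from heights in $(R/2,R]$ has root mean square $\ll R^2\cdot R^{-5/2}=R^{-1/2}$ with respect to $\Av$. Summing over dyadic $R$ gives the first bound. It also gives, for any constant $R_0\geq1$,
\begin{equation}\label{e:truncate}
\Av G=t^2\int_{\fM(R_0)}\Av S_z(\theta)\,d\theta+O(R_0^{-1/2}).
\end{equation}

Let $\psi$ be the average over $w\in\cP$ of the translates $\phi(\cdot-Mw)$. It is nonnegative, equals $1$ on the ball of radius $1/8$, is supported in the ball of radius $1/2$, and has uniformly bounded derivatives of each order. We have
$$\Av S_z(\theta)=\frac1V\sum_{z\in\Z^{n+1}}\psi(M(z-z_0))e(\theta P(z)).$$
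In the coordinates $(x,y)=M(z-z_0)$, the identity \eqref{e:identity} reads
$$P(z)=t^2f(x)-\e y,\qquad\text{where } f(x)=Q(x_0/t+x)-Q(x_0/t).$$
Let $\theta\in\fM(R_0)$ be as in \eqref{e:arc}, and split the sum into residue classes modulo $q$. The lattice $qM\Z^{n+1}$ has covolume $q^{n+1}/V$ and a fundamental domain of diameter $O(q\gamma)$. Comparing Riemann sums with integrals gives
$$\Av S_z(\theta)=\frac{J(\tau)}{q^{n+1}}\sum_{z\bmod q}e\Big(\frac{aP(z)}q\Big)+O_{R_0}(\gamma+t^{-2}),$$
where
$$J(\tau)=\int\psi(x,y)e(\tau f(x))\,dx\,dy.$$
Summing over the last coordinate of $z$ shows that the complete sum vanishes unless $q=1$. Since $f$ has the fixed nonsingular Hessian $A$, stationary phase gives $J(\tau)\ll(1+|\tau|)^{-n/2}$. So \eqref{e:truncate} becomes
$$\Av G=\int_\R J(\tau)\,d\tau+O(R_0^{-1/2})+O_{R_0}(\gamma+t^{-2}).$$
By Fourier inversion,
$$\int_\R J(\tau)\,d\tau=\lim_{\delta\to0}\frac1{2\delta}\int_{|f(x)|\leq\delta}\psi(x,y)\,dx\,dy.$$
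This is $\gg1$, because $f(0)=0$, $\|\nabla f(0)\|=\|Ax_0\|/t\asymp1$, and $\psi=1$ on a fixed ball about the origin. It remains to take $R_0$ large, then $\gamma$ small and $t$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sparse}]
Only part (2) remains. Let $\alpha\in\cD_t$ and choose $x_0$ satisfying \eqref{e:deficient}. Let $\mathcal S$ be the set of integer $z$ with $\|z-z_0\|_\alpha\leq3/8$ and $G(z)\geq2c_1$. By the Cauchy--Schwarz inequality,
$$\Av G\leq2c_1\Av1+(\Av G^2)^{1/2}(\#\mathcal S/V)^{1/2}.$$
So by Lemma \ref{l:major} there are constants $c_1,\sigma_0>0$, independent of $c_0$ and $\gamma$, for which $\#\mathcal S\geq2\sigma_0V$.

Put $c_0=c_1\sigma_0$. By \eqref{e:FG} and \eqref{e:fewzeros}, the nonnegative function $F+G$ has sum at most $c_0V$ over $\mathcal S$. It therefore exceeds $c_1$ at no more than $\sigma_0V$ points of $\mathcal S$. At the remaining points $F\leq-c_1$, so they belong to $U$.
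\end{proof}

\section{The doubling argument}
We now show that, for most $\alpha$, the two conclusions of Proposition \ref{p:sparse} cannot both hold.

\subsection{Popular differences}
Fix any $\mathbf g\in\mathcal G_r$ and $\mathbf L$. For $\mathbf y=(y_1,\ldots,y_j)\in\cB^j$ define
$$U_0=U(\mathbf g,\mathbf L),\qquad U_i=U_{i-1}\cap(U_{i-1}-y_i)\quad(1\leq i\leq j).$$
Put $K_i=t^{b/(j+1-i)}$. We call $y\in\cB$ \emph{popular at step $i$} if
$$\#\big(U_{i-1}\cap(U_{i-1}-y)\big)>K_i\frac{(\#U_{i-1})^2}N.$$
This notion depends only on $\mathbf g$, $\mathbf L$ and $y_1,\ldots,y_{i-1}$. The left side sums to $(\#U_{i-1})^2$ over $y\in\Z^{n+1}$, so at most $N/K_i$ vectors are popular at step $i$.

Let $\cY(\mathbf g,\mathbf L)$ be the set of $\mathbf y\in\cB^j$, transversal to $\mathbf g$, for which there is an $i$ such that $y_i,y_{i+1},\ldots,y_j$ are all popular at step $i$. This set does not depend on $\alpha$, and
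\begin{equation}\label{e:Y}
\#\cY(\mathbf g,\mathbf L)\leq\sum_{i=1}^jN^{i-1}(N/K_i)^{j+1-i}=jt^{-b}N^j.
\end{equation}

\begin{Prop}\label{p:double}
Let $\alpha\in\Omega\cap\cD_t$ be regular, and let $\mathbf g=(e_1,\ldots,e_r)$ and $\mathbf L$ be the data attached to it. Then there are $\gg V^j$ sequences $\mathbf y\in\cY(\mathbf g,\mathbf L)$ with $\|y_i\|_\alpha\leq1$ for all $i$.
\end{Prop}
\begin{proof}
Let $\cT$ be the set of integer points in the ball given by Proposition \ref{p:sparse}(2). Let $\cO=\{y\in\Z^{n+1}:\|y\|_\alpha\leq1\}$. Then $\cT-\cT\subset\cO\subset\cB$, and both $\cT$ and $\cO$ have $O(V)$ elements. We make two observations.

First, if $W\subset\cT$ and $\#W\geq\sigma V$, then $\sum_{y\in\cO}\#(W\cap(W-y))\geq\sigma^2V^2$. This sum has $O(V)$ terms, each of size $O(V)$. So for some $\sigma'>0$ depending only on $\sigma$ and $n$, at least $\sigma'V$ of its terms are at least $\sigma'V$. Starting from $\sigma_0$, define $\sigma_i=\sigma_{i-1}'$ for $1\leq i\leq j$. These constants do not depend on $\gamma$.

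Second, let $E$ be a proper subspace of $\R^n$. The vectors $y\in\cO$ with $\dist(y^\flat,E)<\gamma t$ are covered by $O(\gamma^{-n})$ balls of radius $\gamma$. Since $\lambda_{n+1}\leq\gamma$, each such ball contains $O(\gamma^{n+1}V)$ integer points. So there are $O(\gamma V)$ such $y$, and we take $\gamma$ so small that this is at most $\frac14\min_i\sigma_iV$. As $r+j=n$, this bounds the number of vectors of $\cO$ excluded by transversality in each of the $j$ choices below.

We now choose $y_1,\ldots,y_j\in\cO$ in turn, always respecting transversality. Suppose that we have reached step $i$ with $\#(U_{i-1}\cap\cT)\geq\sigma_{i-1}V$, as is the case for $i=1$.
\begin{enumerate}
\item[(a)] If at least $\sigma_iV/2$ elements of $\cO$ are popular at step $i$, we choose all of $y_i,\ldots,y_j$ among these and stop. There are at least $\sigma_iV/4$ choices for each, and the resulting sequence lies in $\cY(\mathbf g,\mathbf L)$.
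\item[(b)] Otherwise, by the two observations, there are at least $\sigma_iV/4$ choices of $y_i$ that are not popular at step $i$ and satisfy $\#(U_i\cap\cT)\geq\sigma_iV$. We take one of them and continue.
\end{enumerate}
This procedure yields $\gg V^j$ different sequences. It remains to show that none of them arises from using (b) at all $j$ steps.

For such a sequence, the densities $\delta_i=\#U_i/N$ satisfy $\delta_0\ll\rho$, $\delta_i\leq K_i\delta_{i-1}^2$ and $\delta_j\gg V/N\gg t^{-\kappa-2}$. Hence
\begin{equation}\label{e:contradiction}
t^{-(\kappa+2)/2^j}\ll\delta_j^{1/2^j}\leq\delta_0\prod_{i=1}^jK_i^{1/2^i}\ll\rho\,t^{b\omega_j},\qquad\omega_j=\sum_{i=1}^j\frac{2^{-i}}{j+1-i}.
\end{equation}
We have $\omega_1=\omega_2=\frac12$ and $\omega_j=\frac1{2j}+\frac12\omega_{j-1}$, so $\omega_j\leq\frac2{j+1}$ by induction. Also $\rho\asymp t^{-\varrho}$, where $\varrho$ is the left side of \eqref{e:condition}. So \eqref{e:contradiction} contradicts \eqref{e:condition} for large $t$.
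\end{proof}

We now fix $\gamma$ small enough for all the preceding arguments, and allow constants to depend on it.

\begin{Prop}\label{p:general}
Under \eqref{e:rs} and \eqref{e:condition}, and with $c_0$ as in Proposition \ref{p:sparse},
$$\mu(\cD_t)\ll t^{-\nu}+(\log t)^n\big(t^{-b}+t^{-(n+2-s)(\nu-(n+1)\eta)}\big).$$
\end{Prop}
\begin{proof}
Lemma \ref{l:regular} accounts for the shifts that are not regular. For a regular shift, $\mathbf L$ is one of $O((\log t)^r)$ tuples, and by \eqref{e:L} these satisfy $(L_1\cdots L_r)^{n+1}\gg V^r$. Fix one such tuple. Let $Z_{\mathbf L}$ be the function of Lemma \ref{l:mean} with $k=r$, $l=j$ and the sets $\cY(\mathbf g,\mathbf L)$. By that lemma and \eqref{e:Y},
$$\int_\Omega Z_{\mathbf L}\,d\mu\ll t^{-b}V^j.$$
By Proposition \ref{p:double}, every regular $\alpha\in\Omega\cap\cD_t$ has $Z_{\mathbf L}(\alpha)\gg V^j$ for one of these tuples. Markov's inequality bounds the measure of such $\alpha$ by $O((\log t)^rt^{-b})$.
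\end{proof}

\subsection{Proof of main results}\label{s:proofs}
\begin{proof}[Proof of Theorem \ref{t:measure}]
For part (1), let $j$ attain the minimum in \eqref{e:kappa} and take $s=n+1$. Then \eqref{e:rs} holds, since $r\geq6$. Consider \eqref{e:condition} at the limiting values $b=0$ and $\eta=\frac\nu{n+1}$. Here $\eta\leq\frac12$, because $\kappa\geq\frac{n-1}2$. So the first entry of the minimum is the smaller one, and the condition reads
$$\frac{(n-j)(n-\kappa)}{n+1}-2>\frac{\kappa+2}{2^j}.$$
This is equivalent to $\kappa<\kappa_*$. By continuity, \eqref{e:condition} holds for some $b>0$ and some $0<\eta<\frac\nu{n+1}$. Proposition \ref{p:general} then gives a power saving.

For part (2), take $j=\lfloor2\sqrt n\rfloor$ and $s=r$. Then \eqref{e:rs} holds, since $n-4\sqrt n\geq7$. Consider the values
$$b=\nu,\qquad\eta=\frac{\nu(j+1)}{(n+1)(j+2)},$$
for which all three powers of $t$ in Proposition \ref{p:general} equal $t^{-\nu}$. It suffices to check the strict inequality \eqref{e:condition} at these values, since we may then increase $b$ and decrease $\eta$ slightly to absorb the logarithms.

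Put $x=n^{-1/2}\leq\frac16$, so that $\nu\geq2+14x$. We have
$$\frac2{j+1}<x,\qquad\frac{\kappa+2}{2^j}<2n4^{-\sqrt n}<\frac x5,\qquad\frac r{n+1}\geq1-2x-x^2\geq1-\frac{13x}6,$$
and
$$\frac{(r-2)(j+1)}{(n+1)(j+2)}\geq(1-2x-3x^2)\Big(1-\frac x2\Big)\geq1-3x.$$
Therefore
\begin{align*}
\frac{r\nu}{n+1}-2-\frac{2b}{j+1}&\geq(2+14x)\Big(1-\frac{19x}6\Big)-2\geq\frac{5x}{18},\\
(r-2)\eta-1-\frac{2b}{j+1}&\geq(2+14x)(1-4x)-1\geq\frac49.
\end{align*}
Both exceed $x/5$, which proves \eqref{e:condition}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
Since $Q$ is indefinite, we can choose $c_Q>0$ with
$$[-16c_Q,16c_Q]\subset\{Q(x)\ :\ \|x\|=\tfrac12\}.$$
Suppose first that $\frac{n-1}2\leq\kappa<\kappa_*$. This range is nonempty by \eqref{e:half}. Take $\e_0=\frac12 4^{-\kappa}$. By Theorem \ref{t:measure}(1) and the Borel--Cantelli lemma, almost every $\alpha$ lies in only finitely many of the sets $\cD_{2^k}$.

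Fix such an $\alpha$. For large $t$ let $T$ be the power of $2$ with $t/4<T\leq t/2$. Every $|\xi|\leq c_Qt^2$ equals $Q(x_0)$ for some $x_0$ with $\|x_0\|=T/2$. As $\alpha\notin\cD_T$, there are $\gg t^{n-2-\kappa}$ integer vectors $v$ with $\|v\|\leq T+\|\alpha\|\leq t$ and $|Q_\alpha(v)-\xi|\leq\e_0T^{-\kappa}<t^{-\kappa}$.

The conclusion for $\kappa$ implies the conclusion for every $0<\kappa'<\kappa$. Indeed, for $|\xi|\leq c_Qt^2$ the interval $(\xi-t^{-\kappa'},\xi+t^{-\kappa'})$ contains $\gg t^{\kappa-\kappa'}$ disjoint intervals of length $2t^{-\kappa}$ centered in $[-c_Qt^2,c_Qt^2]$. We finish by letting $\kappa$ run through a sequence increasing to $\kappa_*$.
\end{proof}

\section{Upper and lower bounds for the dimension}
In this section we prove Theorem \ref{t:dim}. Since $\cE_\xi(\kappa)\subset\cE(\kappa)$, we need an upper bound for the larger set and a lower bound for the smaller one.

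\subsection{Upper bound}
Again take $\e_0=\frac12 4^{-\kappa}$, and fix a unit cube $\mathcal C\subset\R^n$. Let $\alpha\in\cE(\kappa)\cap\mathcal C$. Passing from $t$ to $T$ as in the previous proof, we find infinitely many $T=2^k$ for which there is $x_0$ with $\|x_0\|=T/2$ and
$$|Q_\alpha(v)-Q(x_0)|>2\e_0T^{-\kappa}\qquad\text{for all $v\in\Z^n$ with $\|v\|\leq2T$}.$$
For a suitable constant $c>0$, moving $\alpha$ by at most $r_T=cT^{-\kappa-1}$ changes these values by less than $\e_0T^{-\kappa}$. So the ball $B(\alpha,r_T)$ lies in $\cD_T$ for infinitely many $T=2^k$.

By Theorem \ref{t:measure}(2), a disjoint family of balls of radius $r_T$ that are centered in $\mathcal C$ and contained in $\cD_T$ has $\ll T^{\kappa-n}r_T^{-n}\ll T^{(n+1)\kappa}$ members. Taking a maximal such family, we cover $\{\alpha\in\mathcal C:B(\alpha,r_T)\subset\cD_T\}$ by $O(T^{(n+1)\kappa})$ balls of radius $2r_T$. The series $\sum_{T=2^k}T^{(n+1)\kappa}r_T^d$ converges for $d>\frac{(n+1)\kappa}{\kappa+1}$. Hence $\dim_H\cE(\kappa)\leq\frac{(n+1)\kappa}{\kappa+1}$.

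\subsection{Lower bound}
We use the mass transference principle of Beresnevich and Velani \cite[Theorem 2]{BV} in the following form. Let $0<d<n$, and let $B(x_i,r_i)$ be balls in $\R^n$ with $r_i\to0$. If $\limsup B(x_i,r_i^{d/n})$ has full Lebesgue measure, then $\limsup B(x_i,r_i)$ has Hausdorff dimension at least $d$.

Fix $\xi$. We shall construct shifts for which $t^\kappa\min_{v\in\Z^n,\|v\|\leq t}|Q_\alpha(v)-\xi|$ is unbounded as $t\to\infty$. Such shifts lie in $\cE_\xi(\kappa)$. The property is preserved when $Q$ and $\xi$ are scaled together, so we may assume that $Q$ has integer coefficients.

Let $0<\delta<1$. Call a pair $(p,q)$, with $p\in\Z^n$ and $q\geq1$, \emph{good} if
$$\dist(q\xi-Q(p)/q,\Z)\geq q^{-\delta}.$$
Since $Q(v+p/q)\in Q(p)/q^2+q^{-1}\Z$, a good pair satisfies
\begin{equation}\label{e:gap}
|Q(v+p/q)-\xi|\geq q^{-1-\delta}\qquad\text{for all }v\in\Z^n.
\end{equation}

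If $(p,q)$ is not good, then $Q(p)$ lies in one of $O(q^{1-\delta})$ residue classes modulo $q$. The Gauss sum bound $\sum_{p\bmod k}e(aQ(p)/k)\ll k^{n/2}$, valid for $\gcd(a,k)=1$, shows that each class is attained by
$$\ll q^{n-1}\sum_{k\mid q}k^{1-n/2}\ll q^{n-1}$$
vectors $p$ modulo $q$. So for given $q$, the balls $B(p/q,\sqrt n\,q^{-1-1/n})$ attached to pairs that are not good have total measure $O(q^{-1-\delta})$ in $\R^n/\Z^n$. This is summable in $q$. By Dirichlet's theorem and the Borel--Cantelli lemma, almost every point of $\R^n$ therefore lies in infinitely many such balls attached to good pairs.

Apply the mass transference principle with
$$d=\frac{(n+1)\kappa}{(1+2\delta)(\kappa+1)}$$
to the good pairs with $\|p\|\leq q^2$. This restriction makes the radii tend to zero and does not affect the full measure statement. We obtain a set of dimension at least $d$, each point $\alpha$ of which satisfies
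$$\|\alpha-p/q\|\ll q^{-(1+2\delta)(1+1/\kappa)}$$
for good pairs with $q$ arbitrarily large. For such a pair put $t=q^{(1+2\delta)/\kappa}$, so that $\|\alpha-p/q\|\ll t^{-\kappa-1}$. By \eqref{e:gap}, every integer $v$ with $\|v\|\leq t$ satisfies
$$|Q_\alpha(v)-\xi|\geq q^{-1-\delta}-O_\alpha(t^{-\kappa})=\big(q^\delta-O_\alpha(1)\big)t^{-\kappa}.$$
Thus $\alpha$ has the required property, and $\dim_H\cE_\xi(\kappa)\geq d$. Letting $\delta\to0$ completes the proof of Theorem \ref{t:dim}. \qed

\end{document}
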